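\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf LOWER BOUNDS ON THE INFRARED CONTRIBUTION\\ TO THE $F_2/xG(x,Q^2)$ RATIO AT SMALL $x$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove lower bounds on the light quark mass dependence of $F_2/xG$ that need no parametrization of the gluon $k^2$ dependence. They hold in leading order $k_T$-factorization with exact gluon kinematics, for $xG\propto x^{-\lambda}$ with $0\le\lambda\le1$. If the gluon anomalous dimension never exceeds $1/2$, a quark mass of 350 MeV lowers the ratio at $Q^2=4$ GeV$^2$ by at least 17.9\%, and the underlying bound is optimal. For $\lambda=1/2$ the reduction is at least 28.8\%. For any non-negative unintegrated gluon, saturated or not, raising $m^2$ by a given amount lowers the $\gamma^*p$ cross section at least as much as raising $Q^2$ by four times that amount at the same energy. For $\lambda=0$ the best such constant is five.
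\end{abstract}

\section{INTRODUCTION}

This paper deals with the part of the ratio $F_2(x,Q^2)/xG(x,Q^2)$ that is produced at small $x$ by quarks of low transverse momentum. Ryskin, Shuvaev and Shabelski \cite{RSS} probed this part by varying the light quark mass $m$ between 10 and 350 MeV in the $k_T$-factorized \cite{CCH} photon-gluon fusion cross section. Their numerical study of several gluon parametrizations gave an effect of 20--30\% or more at $Q^2\sim4$ GeV$^2$. We use the same probe and define the infrared fraction as
\begin{equation}
\delta=1-F_2(x,Q^2;m)/F_2(x,Q^2;0).
\end{equation}
The gluon is held fixed, so $\delta$ is also the relative change of $F_2/xG$.

The value of $\delta$ depends on gluons with $k_T\lesssim1$ GeV, where $xG$ is poorly known. We therefore ask how small $\delta$ can be made by changing the gluon distribution.

Much is known once the gluon is specified. The impact factors were found at leading $\ln(1/x)$ in \cite{CCH,CH}. Exact gluon kinematics was included in \cite{BNP} for massless quarks and in \cite{WPT} for massive ones. Dipole fits confirm that large distances matter for $F_2$ \cite{MZ}. The closest inequalities are those of Kisselev, Petrov and Ryutin \cite{KP}. With terms of order $k^2/Q^2$ and $m^2/Q^2$ neglected, they place $F_2(0)-F_2(m)$ between zero and the massless $F_2$ at $Q^2=m^2$. Ewerz, von Manteuffel and Nachtmann \cite{EMN} used positivity of the dipole cross section to bound ratios of structure functions at fixed quark masses. We know of no earlier nonzero lower bound on $\delta$ for a whole class of gluon distributions.

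In Sect. 2 we write the massive cross section with exact kinematics as an integral with non-negative weights, and establish three properties of it.

In Sect. 3 we derive two bounds that hold at all $m/Q$. The first, Eq. (\ref{one}), assumes only that the gluon anomalous dimension stays below some $\gamma\le1/2$. It shows that $\delta$ cannot fall faster than $(m^2/Q^2)^\gamma$, and it turns the estimate of \cite{RSS} into a guaranteed minimum. The second, Eq. (\ref{two}), assumes only positivity and so covers saturation as well. It bounds $\delta$ through the $Q^2$ dependence of $F_2$ itself.

\section{SMALL $x$ CROSS SECTION WITH EXACT GLUON KINEMATICS}

Let $z$ and $\bar z=1-z$ be the photon momentum fractions of the quarks, and let ${\bf k}={\bf q}_1-{\bf q}_2$ be the gluon transverse momentum. Put
\[
a=z\bar z,\qquad t=aQ^2+m^2,\qquad D_i={\bf q}_i^2+t,\qquad D=zD_1+\bar zD_2,
\]
\[
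{\bf S}={\bf q}_1/D_1-{\bf q}_2/D_2,\qquad E=1/D_1-1/D_2 .
\]
One flavour of charge $e_q$ contributes \cite{KMS,WPT}
\begin{equation}\label{F2}
F_2=\frac{e_q^2Q^2}{4\pi^2}\int\!\frac{dk^2}{k^4}\,\alpha_s(k^2)\!\int_0^1\!dz\!\int\! d^2q_1\,f(x_g,k^2)\left[(1-2a){\bf S}^2+(m^2+4a^2Q^2)E^2\right].
\end{equation}
Here $f=\partial\,xG/\partial\ln k^2\ge0$, and the exact gluon momentum fraction is $x_g=xD/(aQ^2)$.

We take\footnote{As in \cite{BNP,WPT}, the power is used for all $x_g$. If it is multiplied by a bounded continuous function equal to 1 at $x_g=0$, such as $(1-x_g)^n$ cut off at $x_g=1$, then dominated convergence shows that our formulae give the limit $x\to0$.} $xG=x^{-\lambda}{\cal G}(k^2)$ with $0\le\lambda\le1$, and set $dg(k^2)=\alpha_s(k^2)\,d{\cal G}(k^2)$. The function $g\ge0$ is non-decreasing and otherwise arbitrary, provided $F_2$ is finite for $m>0$. A collinear part $g(0)>0$, as in Eq. (13) of \cite{RSS}, is allowed. The value at $m=0$ is understood as a limit. Then
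\begin{equation}\label{Phi}
F_2=\frac{e_q^2}{4\pi}\,Q^2\left(\frac{Q^2}{x}\right)^{\lambda}\Phi,\qquad
\Phi(Q^2,m^2)=\int_0^1dz\,a^\lambda\left[(1-2a)B+rP\right],
\end{equation}
where $r=(m^2+4a^2Q^2)/t$ lies between $4a$ and 1, and
\begin{equation}\label{BP}
B(z,t)=\int\frac{dg}{k^2}\int\frac{d^2q_1}{\pi}\frac{{\bf S}^2}{D^\lambda},\qquad
P(z,t)=t\int\frac{dg}{k^2}\int\frac{d^2q_1}{\pi}\frac{E^2}{D^\lambda}.
\end{equation}

Introduce a Feynman parameter $y$, with $\bar y=1-y$, $b=y\bar y$, $\Delta=t+bk^2$ and $\tau=\min(y/z,\bar y/\bar z)$. Functions of $y$ will be written for $y<z$. For $y>z$ they are obtained by the reflection $(y,z)\to(\bar y,\bar z)$, with a change of sign if the function is called odd.

Since $D$ is a linear combination of $D_1$ and $D_2$, all denominators combine into $yD_1+\bar yD_2=({\bf q}_1-\bar y{\bf k})^2+\Delta$. The Feynman parameter of $D$ runs up to $\tau$. For $\lambda>0$ this gives
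\[
\int\frac{d^2q_1}{\pi D_1D_2D^\lambda}=\int_0^1\frac{dy\,\tau^\lambda}{\Delta^{\lambda+1}},\qquad
\int\frac{d^2q_1}{\pi D_2^2D^\lambda}=\frac\lambda z\int_0^z\frac{dy\,(1-\tau)\tau^{\lambda-1}}{\Delta^{\lambda+1}},
\]
and the reflected formula for $D_1^{-2}$. Hence $A\equiv\int d^2q_1\,E^2/(\pi D^\lambda)=\int dy\,\Delta^{-\lambda-1}\partial_yV$, with the odd function
\[
V=\tau^\lambda\,[\lambda(1-\tau)+1-2y]/(\lambda+1).
\]
It is continuous at $y=z$ and vanishes at $y=0,1$. We integrate by parts, then use $t=\Delta-bk^2$ and integrate by parts again:
\[
A=(\lambda+1)k^2\!\int\! dy\,\frac{(1-2y)V}{\Delta^{\lambda+2}},\qquad
tA=k^2\!\int\! dy\,\frac{\lambda(1-2y)V-b\,\partial_yV}{\Delta^{\lambda+1}} .
\]
The two numerators equal $\tau^\lambda(1-\theta-\chi)$ and $\tau^\lambda\theta$ respectively, where
\begin{equation}\label{weights}
\chi=2b+\lambda y(1-\tau),\qquad \theta=\frac{\lambda\tau+(1-\lambda)\chi}{1+\lambda}.
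\end{equation}
Both $\chi$ and $\theta$ lie in $[0,1]$. Now define
\[
K(t,b)=\int\frac{dg(k^2)}{(t+bk^2)^{\lambda+1}},\qquad \langle\phi\rangle=\int_0^1dy\,\tau^\lambda\phi\,K,
\]
and let a prime denote $-\partial/\partial t$. Using ${\bf S}^2=k^2/(D_1D_2)-tE^2$, we obtain
\begin{equation}\label{rep}
P=\langle\theta\rangle,\qquad B=\langle1-\theta\rangle,\qquad X\equiv\langle\chi\rangle,\qquad B'=X'+P/t .
\end{equation}
These formulae extend to $\lambda=0$ by continuity. In that case $X=P$, and neither depends on $z$ at fixed $t$.

Differentiating (\ref{Phi}) gives
\begin{align}
M\equiv-\frac{\partial\Phi}{\partial m^2}&=\int_0^1dz\,a^\lambda\left[(1-2a)X'+rP'+(r-2a)P/t\right],\label{M}\\
T\equiv-\frac{\partial\Phi}{\partial Q^2}&=\int_0^1dz\,a^{\lambda+1}\left[(1-2a)X'+rP'+(1-6a+r)P/t\right].\label{T}
\end{align}
Every term is non-negative, so $F_2$ decreases with $m$ for every gluon. To find how fast, we need three more properties.

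\medskip
{\bf (i)} {\it At fixed $t$, $P$ does not increase with $a$.}

In (\ref{BP}), $z$ enters only through $D^{-\lambda}$, which is convex in $z$. Also $P$ is symmetric under $z\to\bar z$. Therefore it does not increase as $z$ moves towards $1/2$.

\medskip
{\bf (ii)} {\it At fixed $t$, $X$ does not increase with $a$.}

Put $n=\lambda+1$ and $N=\tau^n[2b+ny(1-\tau)]$. On both sides of $y=z$ one has $\partial_z(\tau^\lambda\chi)=-\lambda(\lambda+3)^{-1}\partial_yN$. The function $N$ is continuous and vanishes at $y=0,1$, so
\[
\partial_zX=\frac{\lambda}{\lambda+3}\int_0^{1/2}dy\,(1-2y)(-\partial_bK)\,[N(\bar y)-N(y)].
\]
As $\partial_bK\le0$, it is enough to check that $N(\bar y)\ge N(y)$ for $y\le1/2\le z$.

For $y\le\bar z$, these are the values of $\tau^n[2b+ny(1-\tau)]$ at $\tau=y/\bar z$ and at $\tau=y/z$. The $\tau$ derivative of this expression is at least $n\tau^{n-1}(2b-y)\ge0$. For $y\ge\bar z$, the quantity $z^n[N(\bar y)-N(y)]$ increases with $z$, and its value at the lowest point $z=\bar y$ is covered by the first case.

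\medskip
{\bf (iii)} {\it If $\sqrt b\,K$ is non-decreasing in $b$, then $X\ge P$.}

By (\ref{weights}), $X-P=\lambda(1+\lambda)^{-1}\int dy\,jK$, with $j=\tau^\lambda(2\chi-\tau)$. Write $\sqrt b\,K$ as a positive superposition of step functions. It then suffices to prove, for $y\le1/2\le z$, that
\[
{\cal D}(y)=\int_y^{\bar y}dy_1\,j(y_1)/\sqrt{y_1\bar y_1}\ \ge0 .
\]
Take the odd function $\psi=2y-\bar zy/(z\bar y)$, which is continuous at $y=z$, and put $\Gamma=\tau^\lambda\sqrt b\,\psi$. For $y<z$,
\[
\frac j{\sqrt b}-\partial_y\Gamma=\frac{\bar z\,\tau^{\lambda+1}}{\sqrt b}\left[\frac1{2\bar y}+\lambda(1-2y)\right]\ge0,
\]
because $\bar y(2y-1)\le1/8$. The reflected inequality holds for $y>z$. Thus ${\cal D}(y)\ge\Gamma(\bar y)-\Gamma(y)$. Moreover $\tau(\bar y)\ge\tau(y)$ and $\psi(y)\ge0$, so ${\cal D}(y)\ge0$ whenever $\psi(\bar y)\ge\psi(y)$.

Suppose that ${\cal D}$ is negative somewhere. Since ${\cal D}(1/2)=0$, there is a point where ${\cal D}<0$ and ${\cal D}$ is increasing, that is, where $J\equiv j(y)+j(\bar y)<0$. We show that $J<0$ implies $\psi(\bar y)\ge\psi(y)$, which is a contradiction. We use the elementary inequality
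\[
R(y)\equiv\frac{y^{\lambda+1}+\bar y^{\lambda+1}}{y^\lambda+\bar y^\lambda}\le1-2y\bar y\qquad(0\le\lambda\le1),
\]
which holds because $R$ increases with $\lambda$.

If $y<\bar z$, then
\[
J=y^{\lambda+1}(z^{-\lambda}+\bar z^{-\lambda})\left[4\bar y+2\lambda-(1+2\lambda y)R(z)/a\right].
\]
Were $1-2a\le4a\bar y$, the bracket would be at least $2\lambda(1-4b)\ge0$. So $1-2a>4a\bar y$, and $\psi(\bar y)-\psi(y)=y[(1-2a)/(a\bar y)-4]>0$.

If $y\ge\bar z$, then $b\ge a$ and
\[
\frac{z^{\lambda+1}J}{y^\lambda+\bar y^\lambda}=(4z+2\lambda)b-(1+2\lambda\bar z)R(y)\ge(2z-1)(1-2z^2+2\lambda\bar z^2).
\]
So $z^2>1/2$, and $\psi(\bar y)-\psi(y)=(1-2y)[2-\bar z/(zb)]\ge(1-2y)(2-z^{-2})\ge0$. This proves (iii).

\section{BOUNDS ON THE INFRARED CONTRIBUTION AND DISCUSSION}

We write $\mu=m^2/Q^2$ and set $Q^2=1$ inside the proofs, so that $t=a+\mu$. Two elementary facts are used repeatedly. The first is integration by parts,
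\begin{equation}\label{ibp}
\int_0^1dz\,(1-4a)\frac{d\phi}{da}=2\int_0^1dz\,\phi\qquad\mbox{if }\phi(0)=0 .
\end{equation}
The second is Chebyshev's sign rule. Let a function of $a$ change sign at most once, from plus to minus, and have a non-negative integral. Then its product with a non-negative non-increasing function also has a non-negative integral.

\bigskip
\noindent{\bf First bound.} {\it Let $g(k^2)/(k^2)^\gamma$ be non-increasing for some $0<\gamma\le1/2$. Then for $m_1<m_2$}
\begin{equation}\label{one}
\frac{F_2(x,Q^2;m_2)}{F_2(x,Q^2;m_1)}\le\frac{I(\mu_2)}{I(\mu_1)},\qquad
I(\mu)=\int_0^1dz\,\frac{a^\lambda\,[2+\lambda-2\gamma+2(1+\lambda+\gamma)a]}{(a+\mu)^{1+\lambda-\gamma}} .
\end{equation}
{\it Equality holds for $\lambda=0$ and $g\propto(k^2)^\gamma$.}

\medskip
The assumption is met if the anomalous dimension $d\ln{\cal G}/d\ln k^2$ never exceeds $\gamma$ and $\alpha_s$ does not increase with $k^2$. Indeed, in that case $dg/d\ln k^2\le\gamma\alpha_s{\cal G}\le\gamma g$.

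To prove (\ref{one}), put $\nu=1+\lambda-\gamma\ge1/2$. An integration by parts gives
\[
K=(\lambda+1)\,t^{-\lambda-1}\int_0^\infty d\zeta\,(1+\zeta)^{-\lambda-2}\,g(\zeta t/b).
\]
So $t^\nu b^\gamma K$ is a non-increasing function of $t/b$. This has two consequences.

First, $t^\nu X$ and $t^\nu P$ do not increase with $t$. Hence $tX'\ge\nu X$ and $tP'\ge\nu P$. Integrating the last relation in (\ref{rep}) from $t$ to infinity also gives $B\le X+P/\nu$.

Second, $\sqrt b\,K$ is non-decreasing in $b$, so (iii) applies. Together with (i) and (ii), this shows that $h_X=t^\nu X$ and $h_P=t^\nu P$, taken at $t=a+\mu$, are non-increasing functions of $a$ with $h_X\ge h_P\ge0$.

With $w=a^\lambda t^{-\nu}$, Eqs. (\ref{M}) and (\ref{Phi}) now yield
\begin{align}
M&\ge\int dz\,\frac wt\left\{\nu(1-2a)h_X+[(1+\nu)r-2a]\,h_P\right\},\label{Mb}\\
\Phi&\le\int dz\,w\left\{(1-2a)h_X+[r+(1-2a)/\nu]\,h_P\right\}.\label{Fb}
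\end{align}
Taking $\phi=aw$ in (\ref{ibp}) gives
\begin{equation}\label{id}
\nu\int dz\,w\,(1-4a)\frac\mu t=\int dz\,w\,[(2+4\gamma)a-\gamma].
\end{equation}
Since $r=4a+(1-4a)\mu/t$, the right side of (\ref{Fb}) at $h_X=h_P=1$ equals $I/\nu$. The right side of (\ref{Mb}) at $h_X=h_P=1$ is minus its $\mu$ derivative. So with $L=-d\ln I/d\mu$ we have
\begin{equation}\label{ML}
M-L\Phi\ge\int dz\,w\,(k_Xh_X+k_Ph_P),\qquad \int dz\,w\,(k_X+k_P)=0,
\end{equation}
where
\[
k_X=(1-2a)\left(\frac\nu t-L\right),\qquad k_P=\frac{(1+\nu)r-2a}t-L\left[r+\frac{1-2a}\nu\right].
\]

Each of $k_X$, $k_P$ and $k_X+k_P$ changes sign at most once as $a$ grows, from plus to minus. For $k_X$ this is evident. For $c=0,1$, the sign of $k_P+c\,k_X$ is that of
\[
\frac\nu L-\mu-a-\left[\frac{c\nu}a+\frac{(1+\nu)\mu}{at}+\frac C{1-4a}\right]^{-1},\qquad C=2+4\nu+2c\nu\ge4 .
\]
The first two terms in the bracket decrease with $a$. The derivative of the inverse bracket is therefore at least $-4/C\ge-1$, and the whole expression is non-increasing.

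We also have $\int dz\,wk_X\ge0$. Indeed, $L$ is the mean of the decreasing function $\nu/t$, weighted with the integrand of $I$. The ratio of $w(1-2a)$ to that integrand decreases with $a$, so the sign rule applies.

Let ${\cal K}_X(\alpha)$ and ${\cal K}_P(\alpha)$ be the integrals of $wk_X$ and $wk_P$ over the region $a<\alpha$. Decompose $h_X$ and $h_P$ into their level sets. The lower bound in (\ref{ML}) becomes a positive superposition of terms ${\cal K}_X(\alpha_1)+{\cal K}_P(\alpha_2)$ with $\alpha_1\ge\alpha_2$. As ${\cal K}_X$ first rises and then falls, such a term is at least the smaller of
\[
{\cal K}_X(\alpha_2)+{\cal K}_P(\alpha_2)\qquad\mbox{and}\qquad{\cal K}_X(1/4)+{\cal K}_P(\alpha_2).
\]
The first is non-negative by the sign rule for $k_X+k_P$. The second is non-negative because ${\cal K}_P(\alpha_2)\ge\min[0,{\cal K}_P(1/4)]=-{\cal K}_X(1/4)$.

Hence $M\ge L\Phi$, and integration over $m^2$ gives (\ref{one}). For $\lambda=0$ and $g\propto(k^2)^\gamma$, the functions $h_X=h_P$ are constant and every step is an equality. This completes the proof.

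\medskip
For $\lambda=0$ the argument can be reversed. If $g/(k^2)^\gamma$ is non-decreasing, then (\ref{Mb}) and (\ref{Fb}) change direction and $h_X=h_P$ is non-decreasing. The sign rule for $k_X+k_P$ then reverses (\ref{one}). So at $\lambda=0$, if $d\ln g/d\ln k^2$ stays within an interval inside $(0,1/2]$, the fraction $\delta$ lies between the values for the two limiting powers.

We show next that $\lambda=0$ gives the smallest $\delta$. At fixed $\gamma$, the integrand of $I$ is proportional to $w(1+pa)$, where
\[
w=a^{\gamma-1}(1+\mu/a)^{-\nu},\qquad p=\frac{2(\nu+2\gamma)}{1+\nu-\gamma},\qquad \frac{dp}{d\nu}=\frac{2(1-3\gamma)}{(1+\nu-\gamma)^2}\le\frac1\nu .
\]
Let $a_\mu$ be the mean of $a$ with weight $w$, so that $a_0=\gamma/(2+4\gamma)$. Equation (\ref{id}) gives $a_\mu\ge a_0$. Together with $\ln(1+\mu/a)\ge\mu/t$, it also shows that the mean of $\ln(1+\mu/a)$ is at least $2(a_\mu-a_0)/\nu$. Therefore
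\[
\frac\partial{\partial\nu}\ln\frac{I(\mu)}{I(0)}\le\frac{a_\mu-a_0}{1+pa_\mu}\left(-\frac2\nu+\frac1\nu\right)\le0 .
\]
The bound on $\delta$ at $\lambda=0$ thus holds for all $0\le\lambda\le1$. By linearity it holds for any positive superposition $\int_0^1d\lambda\,x^{-\lambda}{\cal G}_\lambda(k^2)$ whose components obey the assumption. It is attained within this class, and so it is optimal.

At small $\mu$ the region $a\sim\mu$ gives $I(0)-I(\mu)\propto\mu^\gamma$. For $\gamma=1/2$ the integrals are elementary:
\begin{align}
\delta&\ge1-\frac2{11\pi}\left[(11-12\mu)\arctan\frac1{2\sqrt\mu}+6\sqrt\mu\right]&&(0\le\lambda\le1),\label{l0}\\
\delta&\ge2\mu+\left(\frac34-2\mu\right)\sqrt{\frac{4\mu}{1+4\mu}}&&(\lambda=1/2).\label{l12}
\end{align}
These behave as $(32/11\pi)\,m/Q$ and $\frac32\,m/Q$ for $m\ll Q$. Their values are listed in Table 1. For comparison, Ref. \cite{RSS} finds about 20\% between 10 and 350 MeV at $Q^2=16$ GeV$^2$ and $\gamma=1/2$. For these masses and $\lambda=1/2$, Eq. (\ref{one}) guarantees 13.8\%.

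For $\lambda>0$ the bound is not attained by the pure power, but in the following example it comes close. Take $\lambda=1/2$ and $dg=dk^2/k$. Direct integration of (\ref{Phi}) and (\ref{rep}) gives $\Phi(1,0)=(368\ln2-144)/15\simeq7.405$, in agreement with Eqs. (9) and (10) of \cite{BNP}. At $a\to0$ one finds $B=2P=8/(3t)$, so to leading order in $\mu$
\[
\Phi(1,0)-\Phi(1,\mu)\simeq\frac83\int_0^\infty da\,\sqrt a\left(\frac2a-\frac2t-\frac\mu{t^2}\right)=4\pi\sqrt\mu .
\]
This gives $\delta\simeq1.70\,m/Q$, against $1.5\,m/Q$ in (\ref{l12}).

A saturated gluon has anomalous dimension 1 at small $k^2$ and is not covered by (\ref{one}). The next bound includes it.

\bigskip
\noindent{\bf Second bound.} {\it For every non-decreasing $g$ and for $m_1<m_2$,}
\begin{equation}\label{two}
F_2(x,Q^2;m_2)\le\frac1\kappa\,F_2(\kappa x,\kappa Q^2;m_1),\qquad\kappa=1+c\,\frac{m_2^2-m_1^2}{Q^2},
\end{equation}
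{\it with $c=4$. For $\lambda=0$ it holds with $c=5$, and no larger constant is valid for all $m/Q$.}

\medskip
Both sides refer to the same energy $W^2\simeq Q^2/x$. By (\ref{Phi}), it is enough to prove $M\ge cT$ and to integrate along the line $Q^2+cm^2={\rm const}$. By linearity we may take a single value of $k^2$. From (\ref{M}) and (\ref{T}),
\begin{equation}\label{McT}
M-cT=\int dz\,a^\lambda\left\{(1-ca)\left[(1-2a)X'+rP'\right]+\left[r-2a-ca(1-6a+r)\right]\frac Pt\right\}.
\end{equation}

For $c=4$ the coefficient of $P/t$ is $(1-4a)(r-6a)$. Using $P/t=\langle1-\theta-\chi\rangle'$, we get
\[
M-4T=(\lambda+1)\int dz\,dy\,\frac{(a\tau)^\lambda(1-4a)\,\Omega}{\Delta^{\lambda+2}},\qquad\Omega=r-6a+6a\theta+(1+4a-r)\chi .
\]
Put $u=|1-2z|$, $v=|1-2y|$ and $\xi=a/t$. Since $\chi\ge2b$,
\[
\Omega\ge u^2(1-\xi)(1-2b)-2(a-b)+6a\theta .
\]
So $\Omega\ge0$ if $b\ge a$. Also, (\ref{weights}) gives $\theta\ge\frac12\min(y,\bar y)$. If $v\le1/2$, the last two terms therefore add up to at least $\frac38-\frac54a>0$. The negative term needs to be kept only where $b<a$ and $v>1/2$.

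Now replace $y$ by $\sigma=t/b$. Then
\[
M-4T=(\lambda+1)\int\frac{d\sigma\,\rho(\sigma)}{(\sigma+k^2)^{\lambda+2}},\qquad
\rho=\int\frac{dz\,u^2}{t\,v}\sum\left(\frac{a\tau}b\right)^\lambda\Omega ,
\]
where the sum is over the two roots $y,\bar y$. We show that $\rho\ge0$ for each $\sigma$.

By symmetry take $z\le1/2$. The condition $b<a$ reads $\xi>1/\sigma$, which is an interval $z_1<z\le1/2$ if it is not empty. On this interval $u\le v$, and
\[
\sum\left(\frac{a\tau}b\right)^\lambda=U\equiv\frac{(1+u)^\lambda+(1-u)^\lambda}{(1+v)^\lambda},\qquad
\frac{d\xi}{dz}=\frac{u(1-\xi)}t,\qquad a-b=t\int_{z_1}^zd\xi .
\]
After exchanging the integrations in the negative term, the interval contributes at least
\begin{equation}\label{br}
\int_{z_1}^{1/2}d\xi\left[\frac{U(1+v^2)\,u^3}{2v}-\int_0^ud\tilde u\,\frac{\tilde U\,\tilde u^2}{\tilde v}\,\Theta(\tilde v-\tfrac12)\right].
\end{equation}
Here $\Theta$ is the step function, and a tilde marks the values at $\tilde u$ for the same $\sigma$.

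At fixed $\sigma$ we have $v^2=v_0^2+u^2/\sigma$ with $v_0^2\ge0$. Hence $\tilde v\le v$ and $\tilde u/\tilde v\le u/v$. The inner integral vanishes if $v\le1/2$. Otherwise it is at most $(2/3)^\lambda u^3/v$, because $\tilde U\le2(2/3)^\lambda$ on its support.

In the series of $(1+u)^\lambda+(1-u)^\lambda$, all coefficients after the first are non-positive. This sum is therefore at least $2-(2-2^\lambda)v^2$. It follows that
\[
\frac{U(1+v^2)(1+v)^\lambda}2\ge1+\frac{\lambda\ln2}2\,v^2\ge1+\frac\lambda3(2v-1)\ge\left(\frac{2+2v}3\right)^\lambda .
\]
So $U(1+v^2)/2\ge(2/3)^\lambda$, and the bracket in (\ref{br}) is non-negative. This proves (\ref{two}) with $c=4$.

For $\lambda=0$, both $P=X$ and $P'$ are decreasing functions of $t$ alone. With $c=5$, the first part of (\ref{McT}) is
\[
\int dz\,(1-5a)\left[1+2a+(1-4a)\mu/t\right]P' .
\]
It is non-negative by the sign rule, since $\int dz\,(1-5a)(1+2a)=\int dz\,(1-5a)=1/6$. The second part is $\int dz\,\ell P/t$, with
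\[
\ell=(1-4a)(1-5a)\mu/t-a(3-10a).
\]
This function changes sign once, from plus to minus: it is negative for $a\ge1/5$, and for $a<1/5$ the ratio of its first term to $a(3-10a)$ decreases. Put $J_n=\int dz\,a^n/t$. Taking $\phi=a/t$ and $\phi=a^2/t$ in (\ref{ibp}) gives $\int dz\,\ell/t=4(J_1-5J_2)$. This is non-negative, since $\int dz\,a(1-5a)=0$ and $1/t$ decreases. The sign rule then gives $M\ge5T$.

Finally let $k^2\to\infty$. Then $k^2P$ tends to a constant and $k^2P'\to0$, so the same identities give $M/T\to J_1/J_2$. This ratio tends to 5 as $\mu\to\infty$. Hence $c=5$ is optimal, and the proof is complete.

\medskip
The rescaling $x\to x(1+4m^2/Q^2)$ is a familiar prescription for mass effects \cite{GBW}. Equation (\ref{two}) shows that, when $Q^2$ is rescaled with it, it gives a strict upper limit on the massive cross section. Being linear, the inequality also holds for positive superpositions of powers $x^{-\lambda}$.

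Suppose that at fixed $W$ the massless $F_2$ grows no faster than $(Q^2)^s$ between $Q^2$ and $Q^2+4m^2$. Then (\ref{two}) gives
\begin{equation}\label{slope}
\delta\ge1-(1+4\mu)^{s-1}.
\end{equation}
This is weaker than (\ref{l0}), but it uses no information on the $k^2$ dependence of the gluon.

\section{CONCLUSION}

The large infrared contribution found in \cite{RSS} does not depend on the parametrizations used there. It is present for every gluon of the form considered whose anomalous dimension stays at or below $1/2$. At $Q^2=4$ GeV$^2$, the normalization of such a gluon, extracted from $F_2$ at fixed shape, rises by at least 21\% when $m$ goes from zero to 350 MeV. For $\lambda=1/2$ it rises by at least 40\%. The effect falls no faster than $m/Q$. Saturation can reduce it, but not below the limit (\ref{slope}) set by the slope of $F_2$.

These results are exact consequences of the leading order formula (\ref{F2}), with the quark mass as the infrared regulator. We have not treated higher orders, or $x$ dependences other than positive superpositions of powers with $0\le\lambda\le1$. Both bounds are optimal at $\lambda=0$. The best constants at a given $\lambda>0$ remain to be found.

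\bigskip
\begin{center}
{\bf Table 1}
\end{center}
Lower bounds on $\delta$ in per cent for $m=350$ MeV, evaluated from the closed formulae and rounded down. The value $s=0.2$ is an illustration.
\begin{center}
\begin{tabular}{|l|c||c|c|c|}\hline
 & & \multicolumn{3}{c|}{$Q^2$, GeV$^2$}\\ \cline{3-5}
Assumption & Eq. & 4 & 16 & 64\\ \hline
$\gamma\le1/2$, any $0\le\lambda\le1$ & (\ref{l0}) & 17.9 & 8.7 & 4.2\\
$\gamma\le1/2$, $\lambda=1/2$ & (\ref{l12}) & 28.8 & 14.1 & 6.8\\
any $k^2$ dependence, $s=0.2$ & (\ref{slope}) & 8.8 & 2.3 & 0.6\\ \hline
\end{tabular}
\end{center}

\end{document}
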